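\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}{\mathbb{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Local recognition of Weyl graphs]{A short proof of the local recognition theorem for Weyl graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C25, 05C75, 20F55}
\keywords{Local recognition of graphs, Coxeter groups, cotriangular graphs}

\begin{abstract}
We give a short self-contained proof of the theorem of Gramlich, Hall and Straub on the local recognition of the commuting graphs of reflections in Weyl groups. It needs no classification theorem for graphs or geometries and no computer calculation.
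\end{abstract}

\maketitle

\section{Introduction}

The local graphs of a graph are the subgraphs induced on the neighborhoods of its vertices, and the local recognition problem asks when they determine the graph. Classical answers are found in \cite{BH}, \cite{H80}, \cite{H87}, \cite{HS}; see \cite{Cohen} for a survey and \cite{Brouwer}, \cite{Jiang} for recent work on locally Kneser graphs.

The Weyl graph of a root system has the reflections as vertices, two of them being adjacent if they commute. When there are two root lengths, the vertices are colored accordingly and isomorphisms must respect the colors. Building on the thesis \cite{Straub}, Gramlich, Hall and Straub \cite{GHS} obtained the following result.

\begin{maintheorem}
Let $W$ be a Weyl graph, and let $\Gamma$ be a graph with the same local graphs as $W$.
\begin{itemize}
\item If $W$ has type $A_n$ $(n\geqslant 8)$, $B_n$ or $C_n$ $(n=3$ or $n\geqslant 5)$, $D_n$ $(n\geqslant 9)$ or $E_7$, and $\Gamma$ is connected, then $\Gamma\cong W$.
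\item If $W$ has type $A_6$, $A_7$, $D_7$, $D_8$, $E_6$ or $E_8$, and $|\Gamma|=|W|$, then $\Gamma\cong W$.
\item If $W$ has type $F_4$ and $|\Gamma|=24$, then $\Gamma$ is isomorphic to $W$ or to its twisted copy (see Section~\ref{sec-f4graphs}). Both graphs occur, and they are not isomorphic.
\end{itemize}
\end{maintheorem}

We do not assume $\Gamma$ to be finite in the first statement, nor connected in the other two.

For the simply laced types, the proof in \cite{GHS} quotes classification theorems for locally polar spaces \cite{BH}, locally Petersen graphs \cite{H80}, locally Kneser graphs \cite{H87} and locally cotriangular graphs \cite{HS}. These theorems say much more than is needed, and we use none of them. We rely instead on one observation, Lemma~\ref{lem-rigid}: a reduced cotriangular graph is determined by the local graph at one vertex $x$, together with the set of neighbors that $x$ shares with one non-adjacent vertex. So it is enough to show that $\Gamma$ is cotriangular and to find that set, which we do in Theorems~\ref{thm-kneser}, \ref{thm-petersen}, \ref{thm-sp} and \ref{thm-e7}. Types $B_n$ and $C_n$ are settled in Theorem~\ref{thm-bn} by a single argument for all admissible $n$. For type $F_4$, a parity invariant replaces the vertex-by-vertex construction and the computer check of \cite{GHS} (Theorem~\ref{thm-f4}).

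Several of the ideas are classical. Cotriangular graphs are due to Shult \cite{Shult74}, and their representation in binary symplectic spaces comes from the work of Shult, Seidel \cite{Seidel} and Hall \cite{H83}. Lemma~\ref{lem-rigid} is an easy part of that theory. Passing from local to global cotriangles is the theme of Hall and Shult \cite{HS}, the closest predecessor of Section~\ref{sec-graphs}; lines of neighboring local graphs are also compared in \cite{CCG}. The fact that common neighborhoods meet isotropic lines in $0$ or $2$ points goes back to Buekenhout and Hubaut \cite{BH}, and the addition of adjacent vertices in Theorem~\ref{thm-e7} is the triangle property of Shult \cite{Shult72}. None of the recognition statements below is new. The contribution of this note is the short route to all of them.

\section{Local recognition of graphs}\label{sec-graphs}

Graphs are non-empty, simple and undirected, and ``non-adjacent'' always refers to distinct vertices. The set of neighbors of $x$ is $x^\perp$; it does not contain $x$. We put $\{x,z\}^\perp=x^\perp\cap z^\perp$ and identify sets of vertices with the subgraphs they induce. A graph is \emph{locally} $\Delta$ if $x^\perp\cong\Delta$ for all $x$. If here $\Delta$ has $k$ vertices and is regular of valency $\lambda$, then counting paths of length two from $x$ gives
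\begin{equation}\label{eq-count}
\sum_{z\text{ non-adjacent to }x}|\{x,z\}^\perp|=k(k-1-\lambda).
\end{equation}

Distinct vertices $u,v$ are \emph{twins} if $\{u\}\cup u^\perp=\{v\}\cup v^\perp$, and a graph without twins is \emph{reduced}. The \emph{double} $\Lambda[K_2]$ has two vertices over each vertex of $\Lambda$, distinct vertices being adjacent if they lie over equal or adjacent vertices. If $\Lambda$ is reduced, then the pairs of twins in $\Lambda[K_2]$ are exactly these fibers.

A \emph{cotriangle} is a set of three pairwise non-adjacent vertices such that each further vertex has an odd number of neighbors in it. A graph is \emph{cotriangular} if any two non-adjacent vertices lie in a cotriangle.

For vertices $u,v$ of $\Gamma$ define $\ip uv\in\F_2$ to be $1$ if $u,v$ are non-adjacent, and $0$ if they are equal or adjacent. If $\Gamma$ is reduced, we identify each vertex $u$ with the function $\ip u\cdot\in\F_2^\Gamma$. The pairing then extends to an alternating bilinear form on the span of the vertices, and only the zero vector is orthogonal to all vertices. For non-adjacent $a,b$, the set $\{a,b,c\}$ is a cotriangle if and only if $c=a+b$. So a reduced graph is cotriangular precisely when the sum of two non-adjacent vertices is always a vertex.

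\begin{definition}
A \emph{marked local graph} of $\Gamma$ is a graph $x^\perp$ together with a distinguished subset $\{x,z\}^\perp$, where $x$ and $z$ are non-adjacent.
\end{definition}

\begin{lemma}\label{lem-rigid}
A reduced cotriangular graph $\Gamma$ is determined up to isomorphism by any one of its marked local graphs.
\end{lemma}

\begin{proof}
Let $x,z$ be non-adjacent, $M=\{x,z\}^\perp$ and $N=(\{x\}\cup x^\perp)\setminus M$. Sort the vertices $w$ into four classes by the value of $(\ip wx,\ip wz)$. Class $(0,0)$ is $M$, and class $(0,1)$ is $N$. Sums of non-adjacent vertices are vertices, so adding $z$ interchanges the classes $(0,1)$ and $(1,1)$, and adding the vertex $x+z$ interchanges the classes $(0,1)$ and $(1,0)$. Hence
\[
\Gamma=M\sqcup N\sqcup(N+z)\sqcup(N+x+z)
\]
as a set. By bilinearity, the form on this set is determined by its values on $\{x,z\}\cup x^\perp$, and these are given by the marked local graph.
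\end{proof}

\begin{lemma}\label{lem-lift}
Let all local graphs of $\Gamma$ be cotriangular. Suppose that, for all non-adjacent $x,z$, the set $\{x,z\}^\perp$ is non-empty and meets each cotriangle of $x^\perp$ in an odd number of vertices. Then $\Gamma$ is cotriangular.
\end{lemma}

\begin{proof}
Two non-adjacent vertices have a common neighbor $x$, and so lie in a cotriangle $T$ of $x^\perp$. The vertex $x$ has three neighbors in $T$, and the vertices non-adjacent to $x$ have an odd number by hypothesis. So $T$ is a cotriangle of $\Gamma$.
\end{proof}

In the four theorems of this section, no vertex of the local graph is adjacent to all the others, so $\Gamma$ is reduced. By Lemma~\ref{lem-rigid}, uniqueness follows once we have shown that $\Gamma$ is cotriangular and have determined a marked local graph.

The Kneser graph $K(m,2)$ has the $2$-subsets $ij$ of $\{1,\dots,m\}$ as vertices, with disjointness as adjacency. It is locally $K(m-2,2)$, and the common neighbors of two non-adjacent vertices form a $K(m-3,2)$. For $m\geqslant5$ it is connected, reduced and cotriangular, and its cotriangles are exactly the sets $\{ij,ik,jk\}$. Indeed, these sets are cotriangles, and the third vertex of any cotriangle through $ij$ and $ik$ must be disjoint from every pair outside $\{i,j,k\}$.

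\begin{theorem}[\cite{HS}, \cite{H87}]\label{thm-kneser}
For $m\geqslant7$, a connected graph $\Gamma$ that is locally $K(m,2)$ is isomorphic to $K(m+2,2)$.
\end{theorem}

\begin{proof}
Since $m-2\geqslant 5$, the description of cotriangles gives the following.
\begin{itemize}
\item[$(*)$] If $u,v$ are adjacent, then a subset of $\{u,v\}^\perp$ is a cotriangle of $u^\perp$ if and only if it is a cotriangle of $v^\perp$.
\end{itemize}
Indeed, both conditions say that it is a cotriangle of $\{u,v\}^\perp\cong K(m-2,2)$.

Let $T$ be a cotriangle of some local graph. Let $C$ be the set of all $y$ such that $T$ is a cotriangle of $y^\perp$, and put $D=\bigcup_{y\in C}y^\perp$. We claim that $w^\perp\subseteq D$ for each $w\in D$. Take $y\in C$ adjacent to $w$, and identify $y^\perp$ with $K(m,2)$ so that $T=\{12,13,23\}$. If the pair $w$ is disjoint from $\{1,2,3\}$, then $w\in C$ by $(*)$ and the claim holds. Otherwise $w\cup\{1,2,3\}$ has at most four elements. Three further elements give a cotriangle $S$ of $y^\perp$ whose vertices are adjacent to $w$ and to all of $T$. By $(*)$, we have $S\subseteq C$, and $S$ is a cotriangle of $w^\perp$. So every vertex of $w^\perp$ lies in $S\subseteq y^\perp$ or has a neighbor in $S\subseteq C$. This proves the claim.

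As $\Gamma$ is connected, $D=\Gamma$. Thus $T$ is a cotriangle of $\Gamma$, and each vertex of $T$ is within distance two of every vertex. Every vertex lies in some such $T$, so $\Gamma$ has diameter two. Any two non-adjacent vertices therefore lie in some such $T$, and $\Gamma$ is cotriangular.

Now let $x,z$ be non-adjacent, and view $x^\perp$ as the edge set of the complete graph $K_m$. Each triangle of $K_m$ is a cotriangle of $\Gamma$, so it has an even number of edges outside $M=\{x,z\}^\perp$. The edges outside $M$ therefore form a cut, with sides of sizes $s\geqslant t\geqslant0$, say, and $s\geqslant4$. Let $y\in M$ be a pair in the side of size $s$. Counting the common neighbors of $x,y,z$ in $x^\perp$ and in $y^\perp$ gives
\[
\binom{s-2}2+\binom t2=\binom{s+t-3}2,\qquad\text{that is,}\qquad(s-3)(t-1)=0.
\]
So $t=1$, and the marked local graph is $K(m,2)$ with the subset $K(m-1,2)$. Hence $\Gamma$ is unique, and $K(m+2,2)$ satisfies the hypotheses.
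\end{proof}

\begin{theorem}[\cite{H80}]\label{thm-petersen}
A graph $\Gamma$ on $21$ vertices that is locally $K(5,2)$ is isomorphic to $K(7,2)$.
\end{theorem}

\begin{proof}
Let $x,z$ be non-adjacent and $M=\{x,z\}^\perp\subseteq x^\perp=K(5,2)$. Each $y\in M$ has exactly one neighbor in $M$, as we see in $y^\perp$. If $M$ is non-empty, we may thus assume that it contains $12$ and $34$. Its other vertices are adjacent to neither of these, so $M\subseteq K(4,2)$ and $|M|\leqslant6$. By \eqref{eq-count}, the average of $|M|$ over the ten choices of $z$ is $6$. So $M$ always consists of all pairs in a $4$-set, and it meets each cotriangle of $x^\perp$ in one or three vertices. Lemmas~\ref{lem-lift} and~\ref{lem-rigid} show that $\Gamma$ is unique, and $K(7,2)$ satisfies the hypotheses.
\end{proof}

Let $n\geqslant2$, and let $B$ be a non-degenerate alternating form on $\F_2^{2n}$. The graph $\Sp_{2n}(2)$ has the non-zero vectors as vertices, distinct $a,b$ being adjacent if $B(a,b)=0$. It is connected. A \emph{line} is a set of three vertices $\{a,b,a+b\}$; it is \emph{isotropic} if $B(a,b)=0$ and \emph{hyperbolic} otherwise. As $B$ is non-degenerate, the cotriangles are exactly the hyperbolic lines, and two neighbors $a,b$ of $y$ are twins in the local graph at $y$ exactly when $\{y,a,b\}$ is a line.

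A \emph{quadratic form for $B$} is a function $f\colon\F_2^{2n}\to\F_2$ with $f(a+b)=f(a)+f(b)+B(a,b)$. We use the textbook fact that such a form takes the value $1$ exactly $2^{2n-1}\pm2^{n-1}$ times, and that the sign determines $f$ up to an isometry of $B$; see \cite[Chapter~11]{Taylor}.

\begin{lemma}\label{lem-form}
Let $\Gamma$ be locally $\Sp_{2n}(2)$, and let $x,z$ be at distance two. Identify $x^\perp$ with $\Sp_{2n}(2)$, and let $f\colon\F_2^{2n}\to\F_2$ be the characteristic function of $\{x,z\}^\perp$. Then $f$ is a non-zero linear form or a quadratic form for $B$.
\end{lemma}

\begin{proof}
Let $\{y,a,b\}$ be an isotropic line of $x^\perp$ with $f(y)=1$. Then $a,b$ are twins in $\{x,y\}^\perp$, so $\{x,a,b\}$ is a line of $y^\perp$. Since $z\in y^\perp$ is non-adjacent to $x$, it is adjacent to exactly one of $a,b$. Thus $f$ sums to zero on every isotropic line. In other words, $f(a+b)=f(a)+f(b)$ whenever $B(a,b)=0$.

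Next, let $\{a,b,a+b\}$ and $\{a,c,a+c\}$ be hyperbolic lines. Interchanging $c$ and $a+c$ if necessary, we may assume that $B(b,c)=0$. Then $r=b+c$ is orthogonal to $a$ and $b$, so $f(c)=f(b)+f(r)$ and $f(a+c)=f(a+b)+f(r)$. Hence $f$ has the same sum on both lines. Any two non-zero vectors are joined by hyperbolic lines to a third, so this sum has the same value $\delta$ on all hyperbolic lines. Therefore $f(a+b)=f(a)+f(b)+\delta B(a,b)$ for all $a,b$.
\end{proof}

\begin{theorem}[\cite{BH}]\label{thm-sp}
Let $(n,v)$ be $(2,28)$, $(3,120)$ or $(2,36)$. Up to isomorphism, at most one graph $\Gamma$ on $v$ vertices is locally $\Sp_{2n}(2)$.
\end{theorem}

\begin{proof}
Let $x,z$ be non-adjacent. By Lemma~\ref{lem-form}, the size of $\{x,z\}^\perp$ lies in $\{0,6,8,10\}$ if $n=2$, and in $\{0,28,32,36\}$ if $n=3$. By \eqref{eq-count}, its average over $z$ is, in the three cases,
\[
15\cdot8/12=10,\qquad 63\cdot32/56=36,\qquad 15\cdot8/20=6.
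\]
In the first two cases this is the largest possible size. In the third it is the smallest, provided that size $0$ does not occur. Then all the sets $\{x,z\}^\perp$ have the average size, so they come from quadratic forms of one prescribed sign. A quadratic form has sum $1$ on each hyperbolic line, and Lemmas~\ref{lem-lift} and~\ref{lem-rigid} apply.

It remains to exclude size $0$ when $(n,v)=(2,36)$. By \eqref{eq-count}, each component has at least $1+15+120/10=28$ vertices, so $\Gamma$ is connected. Suppose that $x,w$ are at distance three, and let $z\in w^\perp$ be at distance two from $x$. In $z^\perp$, the characteristic function of $\{x,z\}^\perp$ vanishes on the hyperplane orthogonal to $w$. This hyperplane contains a hyperbolic line, so by Lemma~\ref{lem-form} the function is $B(w,\cdot)$. It follows that
\[
z^\perp\subseteq\{w\}\cup w^\perp\cup x^\perp.
\]
It also follows that each $u\in\{z,w\}^\perp$ is at distance two from $x$, because some vector of $z^\perp$ is orthogonal to $u$ but not to $w$. As $w^\perp$ is connected, the displayed inclusion holds for all $z\in w^\perp$. By symmetry in $x$ and $w$, the set $\{x,w\}\cup x^\perp\cup w^\perp$ is closed under taking neighbors. So $v=32$, a contradiction.
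\end{proof}

\begin{theorem}[\cite{HS}]\label{thm-e7}
Up to isomorphism, at most one connected graph $\Gamma$ is locally $K(6,2)[K_2]$.
\end{theorem}

\begin{proof}
Let $x,z$ be at distance two and $M=\{x,z\}^\perp$. For $y\in M$, we see in $y^\perp$ that $y^\perp\cap M$ is $K(3,2)[K_2]$, a disjoint union of three edges. The twin of $y$ in $x^\perp$ is not in $M$, since it would be adjacent to the other five vertices of $y^\perp\cap M$. So $M$ projects isomorphically onto an induced subgraph of $K(6,2)$ of valency $6$. But $K(6,2)$ is itself connected of valency $6$. Hence $M\cong K(6,2)$, and $M$ contains exactly one vertex from each pair of twins of $x^\perp$. Interchanging two twins is an automorphism, so this determines the marked local graph. By symmetry, each neighbor of $z$ lies in $M$ or has its twin from $z^\perp$ in $M$, and so is within distance two of $x$. Thus $\Gamma$ has diameter two.

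If $u,v$ are adjacent, then $u+v$ is a vertex, namely the twin $t$ of $u$ in $v^\perp$. Indeed, $\ip wu+\ip wt$ is $0$ for $w\in\{v\}\cup v^\perp$, and by the first paragraph it is $1$ for all other $w$.

Now let $a,b$ be non-adjacent. Choose non-adjacent $x,z$ in $\{a,b\}^\perp\cong K(6,2)$, and let $\{a,b,c\}$ be a cotriangle of the graph $M=\{x,z\}^\perp\cong K(6,2)$. The vector $d=a+b+c$ is orthogonal to $x$, $z$ and $M$. It is therefore orthogonal to $x^\perp=M\cup(M+x)$ and to $z^\perp=M\cup(M+z)$. Let $w$ be any remaining vertex, so that $\ip wx=\ip wz=1$. If $w$ is adjacent to $a$, $b$ and $c$, then $\ip dw=0$. Otherwise we may assume that $\ip wa=1$. Then $w$ is adjacent to the twin $a+z$ of $a$ in $z^\perp$, so $w'=w+a+z$ is a vertex. Since $\ip{w'}x=0$, it lies in $\{x\}\cup x^\perp$, and
\[
\ip dw=\ip d{w'}+\ip da+\ip dz=0.
\]
Hence $d=0$, and $\Gamma$ is cotriangular.
\end{proof}

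\section{Local recognition of Weyl graphs}

We write $\W(X)$ for the Weyl graph of type $X$ and use the standard descriptions of root systems \cite{Bourbaki}. Distinct reflections commute exactly when their roots are orthogonal. So the local graph at a root is the Weyl graph of the subsystem orthogonal to it. In a \emph{bichromatic} graph each vertex is \emph{short} or \emph{long}. We call $\Gamma$ \emph{locally like} $\W(X)$ if the local graph at each vertex is isomorphic to the local graph of $\W(X)$ at a vertex of the same color. In the simply laced types there is only one color.

The roots $e_i-e_j$ and $\pm e_i\pm e_j$ show that $\W(A_n)\cong K(n+1,2)$ and $\W(D_n)\cong K(n,2)[K_2]$. The systems $E_6$, $E_7$, $E_8$ have $36$, $63$, $120$ reflections, and the subsystems orthogonal to a root have types $A_5$, $D_6$, $E_7$, respectively.

The even subsets of a $(2n+2)$-set, taken modulo complementation, form a non-degenerate symplectic space of dimension $2n$ under $|S\cap T|\bmod2$. For $n=2$ the non-zero vectors are the $15$ pairs, so $K(6,2)\cong\Sp_4(2)$. For $n=3$ they are the $28$ pairs $ij$ and the $35$ partitions into two $4$-sets $S,\overline S$. These correspond to the roots $\pm(e_i-e_j)$ and $\pm\frac12(\sum_{i\in S}e_i-\sum_{i\in\overline S}e_i)$ of $E_7$, and two non-proportional roots are orthogonal exactly when the sets meet evenly. So $\W(E_7)\cong\Sp_6(2)$.

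Types $A$ and $E$ of the Main Theorem now follow as indicated in the table.
\begin{center}
\begin{tabular}{llll}
type & local graph & hypothesis & proof\\ \hline
$A_n$, $n\geqslant8$ & $K(n-1,2)$ & connected & Theorem~\ref{thm-kneser}\\
$A_6$ & $K(5,2)$ & $21$ vertices & Theorem~\ref{thm-petersen}\\
$A_7$ & $\Sp_4(2)$ & $28$ vertices & Theorem~\ref{thm-sp}\\
$E_6$ & $\Sp_4(2)$ & $36$ vertices & Theorem~\ref{thm-sp}\\
$E_7$ & $K(6,2)[K_2]$ & connected & Theorem~\ref{thm-e7}\\
$E_8$ & $\Sp_6(2)$ & $120$ vertices & Theorem~\ref{thm-sp}
\end{tabular}
\end{center}

As observed in \cite{GHS}, type $D_n$ reduces to type $A_{n-1}$. We supply the details.

\begin{proposition}
Let $n\geqslant7$, and let $\Gamma$ be locally like $\W(D_n)$. Then $\Gamma\cong\Lambda[K_2]$ for a graph $\Lambda$ that is locally like $\W(A_{n-1})$.
\end{proposition}

\begin{proof}
Each local graph $x^\perp$ has exactly one vertex $x'$ adjacent to all its other vertices, and those form a $K(n-2,2)[K_2]$. Since $x$ and $x'$ have the same finite valency, they are twins, and $x$ can have no other twin. So $\Gamma\cong\Lambda[K_2]$ for some $\Lambda$. Each local graph $\Delta$ of $\Lambda$ satisfies $\Delta[K_2]\cong K(n-2,2)[K_2]$. As $K(n-2,2)$ is reduced, such an isomorphism maps fibers to fibers, and $\Delta\cong K(n-2,2)$.
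\end{proof}

The graph $\Lambda$ is connected if $\Gamma$ is, and it has half as many vertices. This proves the Main Theorem for type $D_n$.

The short vertices of $\W(B_n)$ form an $n$-clique, and each $2$-subset of this clique is the \emph{label} of two long vertices. A long vertex is adjacent to the short vertices outside its label, and two long vertices are adjacent if and only if their labels are equal or disjoint. The local graph at a short vertex is $\W(B_{n-1})$. Interchanging the colors gives $\W(C_n)$, so the next theorem covers both types.

\begin{theorem}[\cite{GHS}]\label{thm-bn}
For $n=3$ or $n\geqslant5$, a connected bichromatic graph $\Gamma$ that is locally like $\W(B_n)$ is isomorphic to $\W(B_n)$.
\end{theorem}

\begin{proof}
Two properties of $\W(B_n)$ are visible in its local graphs, and so hold in $\Gamma$. First, the short neighbors of a vertex form a clique, of size $n-1$ at a short vertex and $n-2$ at a long one. Second, adjacent long vertices have a common short neighbor, because for our $n$ two equal or disjoint pairs cannot cover an $n$-set.

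By the first property, the components of the subgraph of short vertices are $n$-cliques, and each vertex has neighbors in exactly one of them. Adjacent vertices determine the same clique: this is clear if one of them is short, and follows from the second property otherwise. So there is only one such clique $X$.

Label each long vertex by its two non-neighbors in $X$. For $x\in X$, the graph $x^\perp\cong\W(B_{n-1})$ consists of $X\setminus\{x\}$ and the long vertices whose labels avoid $x$, and these have the same labels in $x^\perp$ as in $\Gamma$. Hence every $2$-subset of $X$ labels exactly two vertices, and the adjacency rule of $\W(B_n)$ holds for any two long vertices whose labels do not cover $X$. If the labels do cover $X$, then they are neither equal nor disjoint, and the vertices are non-adjacent by the second property. So the rule holds throughout.
\end{proof}

\section{Local recognition of $\W(F_4)$}

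\subsection{Graphs locally like $\W(F_4)$}\label{sec-f4graphs}

The graph $\W(F_4)$ has $24$ vertices. Its local graph at a short vertex is $\W(B_3)$. This consists of a short triangle and three disjoint long edges, matched so that each short vertex is adjacent to both ends of its own edge, with no further adjacencies. The local graph at a long vertex is the same with the colors interchanged.

\begin{definition}
Let $E=\{000,011,101,110\}\subseteq\F_2^3$, and let $\varepsilon$ be a $3\times3$ matrix over $\F_2$. The bichromatic graph $\Gamma(\varepsilon)$ consists of three short cliques $X_1,X_2,X_3$ and three long cliques $Y_1,Y_2,Y_3$, each a copy of $E$. The only further edges join $a\in X_i$ to $b\in Y_j$ when
\[
a_j+b_i=\varepsilon_{ij}.
\]
\end{definition}

\begin{proposition}\label{prop-f4}
A bichromatic graph on $24$ vertices is locally like $\W(F_4)$ if and only if it is isomorphic to some $\Gamma(\varepsilon)$.
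\end{proposition}

\begin{proof}
In $\Gamma(\varepsilon)$, a vertex $a\in X_i$ has two neighbors in each $Y_j$. Their only other neighbor in $X_i$ is the unique $a'\neq a$ with $a'_j=a_j$, and different $j$ give different $a'$. So $a^\perp\cong\W(B_3)$. The long vertices are treated symmetrically.

Conversely, let $\Gamma$ have $24$ vertices and be locally like $\W(F_4)$. The vertices of each color induce a disjoint union of $4$-cliques. Every vertex has six neighbors of the other color, so there are $12$ vertices of each color. Call the short cliques $X_1,X_2,X_3$ and the long ones $Y_1,Y_2,Y_3$.

For $a\in X_i$, the three long edges of $a^\perp$ lie in different cliques, hence one in each $Y_j$. Both ends of the edge in $Y_j$ are adjacent to one further vertex $a'$ of $X_i$, and different $j$ give different $a'$. The same holds with the colors interchanged. So the edges between $X_i$ and $Y_j$ form two disjoint $4$-cycles, which split both cliques into halves. Moreover, $Y_1,Y_2,Y_3$ split each $X_i$ in the three different ways, and vice versa.

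Choose base vertices $x_i\in X_i$ and $y_j\in Y_j$. For $a\in X_i$, put $a_j=0$ if $a$ and $x_i$ lie in the same half with respect to $Y_j$, and $a_j=1$ otherwise. This identifies $X_i$ with $E$. Identify each $Y_j$ with $E$ in the same way. Then $\ip ab=a_j+b_i+\ip{x_i}{y_j}$ for $a\in X_i$ and $b\in Y_j$. So $\Gamma\cong\Gamma(\varepsilon)$ with $\varepsilon_{ij}=\ip{x_i}{y_j}$.
\end{proof}

A \emph{twisted copy} of such a graph, in the sense of \cite[Section~4.1]{GHS}, arises by interchanging edges and non-edges between one short clique $X_i$ and one long clique $Y_j$. In $\Gamma(\varepsilon)$ this changes the single entry $\varepsilon_{ij}$. In particular, a twisted copy is again locally like $\W(F_4)$.

\subsection{Recognition results}

The following theorem completes the proof of the Main Theorem.

\begin{theorem}[\cite{GHS}]\label{thm-f4}
Up to isomorphism, exactly two bichromatic graphs on $24$ vertices are locally like $\W(F_4)$. They are $\W(F_4)$ and any one of its twisted copies.
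\end{theorem}

\begin{proof}
Let $\Gamma$ be such a graph. Choose base vertices as above, and put
\[
\pi(\Gamma)=\sum_{i,j}\ip{x_i}{y_j}=\sum_{i,j}\varepsilon_{ij}\in\F_2.
\]
Moving the base vertex of $X_i$ to $a\in E$ adds $a$ to the $i$th row of $\varepsilon$. Moving that of $Y_j$ to $b\in E$ adds $b$ to the $j$th column. All words in $E$ have even weight, so $\pi(\Gamma)$ is independent of the base vertices. It does not depend on the numbering of the cliques either, and so it is an isomorphism invariant.

By moves of the first kind we can clear the first two columns of $\varepsilon$, and by one move of the second kind we can then clear $\varepsilon_{13}$ and $\varepsilon_{23}$. The remaining entry $\varepsilon_{33}$ equals $\pi(\Gamma)$. Hence $\pi(\Gamma)$ determines $\Gamma$ up to isomorphism. A twist changes $\pi$, so $\W(F_4)$ and its twisted copy realize the two possible values.
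\end{proof}

\end{document}
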